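# Friedel Oscillations and Charge-Density-Wave Pinning in a Peierls Chain: An Exact Solution and Its X-ray Signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present the exact self-consistent structure of a Peierls chain around an impurity of arbitrary strength. The solution holds for any band filling, electron-phonon coupling and temperature of the Brazovskii–Dzyaloshinskii–Krichever lattice model. It gives the position of every atom, from the Friedel oscillations near the impurity to the pinned charge-density wave far from it. The pinning phase is exactly $0$ or $\pi$, and the phase shift is an explicit integral that obeys the Friedel sum rule. At weak coupling, the intensity and profile asymmetries of the $2k_F$ x-ray satellites follow in closed form. Each satellite has a Fano profile whose parameters measure the impurity potential, and the Friedel oscillations are damped over half the coherence length for every impurity strength.

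---

An impurity in a metal is screened by Friedel oscillations (FOs) of the electron density [1]. In a quasi-one-dimensional metal it also pins the charge-density wave (CDW) [2], which has the same wave vector $2k_F$. Both modulations displace the atoms and therefore scatter x rays. In vanadium-doped blue bronze, Rouzière, Ravy, Pouget and Brazovskii [3] observed that the $\pm2k_F$ satellites have unequal intensities (intensity asymmetry, IA) and that each is skewed (profile asymmetry, PA). They modelled the distortion as a damped FO of assumed form joined to a CDW. This gave the signs of $\cos\varphi_0$ and $\sin\eta$, where $\varphi_0$ is the CDW phase at the impurity and $\eta$ is the phase shift. The crossover between the two modulations could only be sketched.

Later work extended the measurements and calculated the diffraction by model distortions [4], or treated collective pinning in a theory of the phase alone [5]. The closest microscopic theory is that of Tüttő and Zawadowski [6]. It sums the impurity backscattering to all orders, but only outlines the feedback on the order parameter, as a renormalization of that scattering. This feedback fixes the displacements that x rays measure, and to our knowledge it has not been solved exactly.

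In this letter we solve it and calculate both asymmetries. The tools are known: minimization over scattering data [7], sum rules for Jacobi matrices [8,9], and the trace formula of Gesztesy and Simon [10]. The new observation is that together they reduce the impurity problem to a separate minimization at each energy.

We begin with the quantity to be calculated. Take a chain of atoms of form factor $f$ at positions $X_n=nd+u_n$, with an impurity of form factor $f+\Delta f$ at $n=0$. We shall prove that $u_{-n}=-u_n$. To first order in the displacements, the amplitude diffracted at wave vector $Q$, away from the Bragg peaks, is then $\Delta f-fQS(q)$ with $q=Qd$. The intensity has the three terms used in Ref. [3]:

$$I=I_L+I_d+I_a=\Delta f^2+f^2Q^2S^2-2f\Delta f\,QS,\qquad S(q)=\sum_n u_n\sin qn. \tag{1}$$

Since $S$ is odd, $I_a$ gives the IA. The shape of $S$ around $2k_F$ gives the PA.

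The host is the model of Brazovskii, Dzyaloshinskii and Krichever (BDK) [11], which contains the usual continuum Peierls model as a limit. Electrons of both spins move in a static lattice according to

$$(H\psi)_n=b_n\psi_n-a_n\psi_{n+1}-a_{n-1}\psi_{n-1},\qquad a_n=e^{X_n-X_{n+1}},\quad b_n=y_n+U\delta_{n0}.$$

Here $y_n$ is an intramolecular deformation and $U$ is the impurity potential. With stiffness $\kappa>0$, pressure $2p>0$ and chemical potential $\mu$, the free energy to be minimized over all $X_n$ and $y_n$ is

$$F=-2T\,\mathrm{Tr}\ln\!\big(1+e^{(\mu-H)/T}\big)+\sum_n\big[\kappa(y_n^2+2a_n^2)+2p(X_{n+1}-X_n)\big].$$

Dropping the constant $\kappa U^2$, this is

$$F=\mathrm{Tr}\,V(H)-p\sum_n\ln a_n^2-hb_0, \tag{2}$$

where $V(E)=\kappa E^2-2T\ln(1+e^{(\mu-E)/T})$ and $h=2\kappa U$. We take $U>0$, an impurity that repels electrons. The case $U<0$ follows by $H\to-H$.

The pure chain enters through one function, the equilibrium density $\rho(E)\ge0$ of mass $p$ in the potential $V$ [12]. It is uniquely defined by the condition that, for some constant $F_0$,

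$$\Omega(E)\equiv V(E)-2\int\rho(y)\ln|E-y|\,dy-F_0\ \ge0, \tag{3}$$

with equality on the support $\Lambda$ of $\rho$. For $T>0$, $V$ is analytic, so $\Lambda$ is a finite union of intervals and $\rho$ is Hölder continuous [13].

At $T=0$, $V$ is convex on each side of $\mu$, so $\Lambda$ has at most one interval on each side [12]. The cusp of $V$ keeps $\mu$ outside $\Lambda$. Otherwise (3) and Poisson's formula would make $\int\rho\ln|\mu+i\zeta-y|\,dy$ fall by an amount of order $\zeta\ln(1/\zeta)$ at small $\zeta$, whereas it increases. At partial filling there are thus two bands, $[E_1,E_2]$ and $[E_3,E_4]$. With $R(E)=\prod_j(E-E_j)$, the standard inversion of $\Omega'=0$ on $\Lambda$ gives

$$\rho(E)=\frac{\sqrt{|R(E)|}}{\pi^2}\int_{\text{other band}}\frac{dy}{|E-y|\sqrt{|R(y)|}}. \tag{4}$$

The edges are fixed by the solvability conditions, the mass $p$, and $\Omega(E_2)=\Omega(E_3)$. One of these conditions is the gap equation $\pi\kappa=\int_{E_1}^{E_2}dE/\sqrt{|R|}$.

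For a homogeneous configuration with density of states $d\mathcal N$ and inverse localization length $\gamma\ge0$, Eq. (3) and the Thouless formula give the free energy per site $F_0+\int\Omega\,d\mathcal N+2\int\rho\gamma\,dE$. Any bulk spectrum other than $\Lambda$ therefore has an extensive cost. We call a configuration *admissible* if $H$ is bounded, has essential spectrum $\Lambda$, and has finitely many levels $E_j^{\rm b}$ outside $\Lambda$. No symmetry or functional form is assumed.

The Green function at the impurity is

$$G(z)=\langle0|(H-z)^{-1}|0\rangle=\frac1{b_0-z-M_+-M_-},$$

where $M_\pm$ are the self-energies due to the two half-chains. The transmission probability is $\mathcal T(E)=4\,\mathrm{Im}M_+\,\mathrm{Im}M_-\,|G|^2$, evaluated at $E+i0$. Define

$$\mathcal E=\sum_j\Omega(E_j^{\rm b})-\int_\Lambda\rho\ln\mathcal T\,dE-hb_0. \tag{5}$$

At $U=0$, $\mathcal E$ is nonnegative and vanishes on the transparent configurations without bound states, which are the sliding CDWs of BDK. Our main result is the following.

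> **(i)** Changing finitely many $a_n$ and $b_n$ in an admissible configuration of finite $\mathcal E$ changes $F$ and $\mathcal E$ by the same amount.
>
> **(ii)** Let $E_*$ minimize $\Omega(E)-hE$ above $\Lambda$, and define $\theta_*\in[0,\pi/2)$ on $\Lambda$ by
> $$\cot\theta_*(E)=\frac{h}{2\pi\rho(E)}. \tag{6}$$
> Among all admissible configurations, $\mathcal E$ is smallest for the mirror-symmetric one whose Green function is
> $$G_*(z)=\frac1{E_*-z}\exp\left[\frac1\pi\int_\Lambda\frac{\theta_*(E)\,dE}{E-z}\right]. \tag{7}$$
> Its only bound state is $E_*$, and its transmission is $\sin^2\theta_*$. Its atomic positions are
> $$X_n=-X_{-n}=-\tfrac12\ln\frac{D_n}{D_{n-1}},\qquad D_n=\det\Big[\int_\Lambda E^{i+j}\sigma\,dE\Big]_{0\le i,j<n}, \tag{8}$$
> with $D_0=1$ and $\sigma=\sin\theta_*/(2\pi|G_*|)$. The minimizer is unique once $E_*$ is chosen.

At $T=0$ and partial filling, $E_*$ is itself unique because $\Omega''>0$ above $E_4$. By (i), no rearrangement of any finite number of atoms lowers $F$. The configuration is thus self-consistent, and it is the ground state in this sense.

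To prove (i), let $H$ and $H'$ differ only between the sites $-N$ and $N$. Krein's formula [14] provides a bounded function $\zeta$ of compact support such that

$$\mathrm{Tr}[V(H')-V(H)]=\int V'\zeta\,dE,\qquad \ln\mathcal D(z)=\int\frac{\zeta\,dE}{E-z},$$

where $\mathcal D=\det[(H'-z)(H-z)^{-1}]$. The cusp of $V$ at $T=0$ is harmless because it lies in a gap.

Insert $V'=\Omega'+2\,\mathrm{P}\!\int\rho(y)\,dy/(E-y)$. On $\Lambda$, $\Omega'$ vanishes. Off $\Lambda$, $\zeta$ is a step function that rises by one at each level of $H$ and falls by one at each level of $H'$. Exchanging the integrations in the second term, we get

$$\mathrm{Tr}[V(H')-V(H)]=\sum_j\Omega(E_j^{{\rm b}\prime})-\sum_j\Omega(E_j^{\rm b})+\int_\Lambda\rho\ln|\mathcal D(E+i0)|^2\,dE. \tag{9}$$

Eliminating the sites $|n|>N$ leaves a finite tridiagonal matrix $J(z)$. Its end self-energies $\Sigma_\pm$ are the same for $H$ and $H'$, so $\mathcal D=\det J'/\det J$. Cramer's rule gives $G_{-N,N}=\prod a_n/\det J$, and current conservation gives $\mathcal T=4\,\mathrm{Im}\Sigma_+\,\mathrm{Im}\Sigma_-|G_{-N,N}|^2$. Hence

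$$|\mathcal D|^2\prod_n(a_n/a_n')^2=\mathcal T/\mathcal T'.$$

Since $\int\rho=p$, the pressure term of (2) supplies exactly this product when added to (9). This proves (i).

To prove (ii), let $\theta(E)=\arg G(E+i0)\in[0,\pi]$, and let $E_{\rm t}$ be the top of the spectrum of $H$. The phase is $0$ below the spectrum and $\pi$ above it, so

$$G(z)=\frac1{E_{\rm t}-z}\exp\left[\frac1\pi\int_{-\infty}^{E_{\rm t}}\frac{\theta\,dE}{E-z}\right].$$

Comparison with $G=-z^{-1}-b_0z^{-2}+\dots$ gives the trace formula [10]

$$b_0=E_{\rm t}-\frac1\pi\int_{-\infty}^{E_{\rm t}}\theta\,dE. \tag{10}$$

On $\Lambda$ we have $\mathrm{Im}\,G=|G|^2\,\mathrm{Im}(M_++M_-)$. Therefore

$$\mathcal T\le|G|^2\big[\mathrm{Im}(M_++M_-)\big]^2=\sin^2\theta, \tag{11}$$

with equality when $\mathrm{Im}M_+=\mathrm{Im}M_-$. Insert (10) and (11) in (5). Discard the nonnegative contributions of $\theta$ outside $\Lambda$ and of the levels below $E_{\rm t}$. What remains is

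$$\mathcal E\ \ge\ \Omega(E_{\rm t})-hE_{\rm t}+\int_\Lambda\Big[\frac h\pi\theta-\rho\ln\sin^2\theta\Big]dE. \tag{12}$$

The first two terms are smallest at $E_{\rm t}=E_*$. This point lies strictly above $\Lambda$, because $\Omega'$ vanishes at the edge. At each energy the integrand is strictly convex in $\theta$ and is smallest at (6). Thus $\mathcal E\ge\mathcal E_*$, where

$$\mathcal E_*=\Omega(E_*)-hE_*+\int_\Lambda\Big[\frac h\pi\theta_*-\rho\ln\sin^2\theta_*\Big]dE. \tag{13}$$

This bound is attained. The function (7) has its phase in $[0,\pi]$ in the upper half-plane and behaves as $-1/z$ at infinity. Since $\theta_*$ is Hölder continuous and vanishes at the edges, $G_*$ is continuous and nonzero on the real axis, apart from its pole. Consequently

$$-1/G_*=z-b_0+2M(z),\qquad M(z)=\int_\Lambda\frac{\sigma\,dE}{E-z},$$

with no point masses. There is a unique half-chain with self-energy $M$ [14]. For it, $a_0^2\cdots a_{n-1}^2$ is the squared norm $D_n/D_{n-1}$ of the monic orthogonal polynomial of degree $n-1$ for the weight $\sigma$. This is (8).

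Attach this half-chain on both sides of the impurity. Even bound states are poles of $G_*$ and odd ones are poles of $M$, so $E_*$ is the only one. Every inequality above is then an equality. Conversely, equality forces $G=G_*$ and $\mathrm{Im}M_+=\mathrm{Im}M_-$, hence $M_+=M_-=M$. This completes the proof.

As a check, remove the electrons, so that $V=\kappa E^2$. Then $\pi\rho=\kappa\sqrt{4a^2-E^2}$ with $a^2=p/2\kappa$. Equation (6) becomes $\cot\theta_*=U/\sqrt{4a^2-E^2}$, the result for an undistorted chain.

We next extract $\varphi_0$ and $\eta$ at $T=0$. Let $\omega(z)$ be the bounded function harmonic outside $\Lambda$ that equals $1$ on the lower band and $0$ on the upper one, and let $\nu=\omega(\infty)$. Explicitly, with $K=\int_{E_2}^{E_3}dE/\sqrt R$,

$$\omega(E)=\frac1K\int_{E_4}^E\frac{dy}{\sqrt{R(y)}}\quad(E>E_4),\qquad \int_\Lambda\tau(y)\ln|z-y|\,dy=\nu-\omega(z). \tag{14}$$

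Here $\tau=\pm1/(\pi K\sqrt{|R|})$, with the plus sign on the lower band, and $\int\tau=0$. Differentiating (3) on $\Lambda$ with respect to $\mu$ and comparing with (14) gives

$$\partial_\mu\rho=\tau,\qquad\partial_\mu F_0=-2\nu,\qquad\partial_\mu\Omega(E)=2\omega(E)\quad(E>\mu). \tag{15}$$

There are thus $2\nu$ electrons per site, and $2k_F=2\pi\nu$. We take $\nu$ irrational.

Widom's theorem [15] states that, for a weight with $\int_\Lambda\ln\sigma\,dE/\sqrt{|R|}>-\infty$,

$$\frac{D_n}{D_{n-1}}=c_\sigma\,C^{2n}\,\Psi\Big(n\nu+\tfrac12\int_\Lambda\tau\ln\sigma\,dE\Big)[1+o(1)]. \tag{16}$$

The capacity $C=e^{-d}$ and the positive function $\Psi$, of period one, depend only on $\Lambda$. The error is exponentially small when $\sigma/\sqrt{|R|}$ is positive and analytic on each band [16].

This condition holds here. By (4), $\rho/\sqrt{|R|}$ is positive and analytic. By (6), $Y=G_*/(h+2\pi i\rho)$ has no jump across a band, so it is analytic and nonzero near it. Finally, $\sigma=\rho/[Y(h^2+4\pi^2\rho^2)]$.

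As $h\to0$ we have $\theta_*\to\pi/2$ and $E_*\to E_4$. Call the limiting functions $G_0$ and $\sigma_0$. They describe the pure CDW with the largest $b_0$, that is, with a maximum of the hole density at the origin. Write its displacements as $u^0(2k_Fn)$, where $u^0(\phi)=A\sin\phi+\text{harmonics}$. Comparing (16) for $\sigma$ and $\sigma_0$ gives

$$u_n=u^0(2k_Fn-\eta\,\mathrm{sgn}\,n)+u_\infty\,\mathrm{sgn}\,n+O(e^{-c|n|}), \tag{17}$$

where $u_\infty$ is a rigid shift, $c>0$, and $\eta=-\pi\int\tau\ln(\sigma/\sigma_0)\,dE$.

To evaluate $\eta$, use $\sigma/\sigma_0=\sin\theta_*\,|G_0/G_*|$. The exponent in (7) contributes nothing to $\int\tau\ln|G_*|\,dE$, because the potential (14) is constant on each band. Only the prefactor contributes, giving $\omega(E_*)-\nu$. For $G_0$ the same integral is $-\nu$. Hence

$$\varphi_0=0,\qquad \eta=\pi\omega(E_*)+\frac\pi2\int_\Lambda\tau\ln\Big(1+\frac{h^2}{4\pi^2\rho^2}\Big)dE. \tag{18}$$

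For $U<0$ the pinning phase is $\pi$ and the phase shift has the opposite sign.

The number of electrons expelled by the impurity is $Z=\partial\mathcal E_*/\partial\mu$. Since (13) is stationary in $E_*$ and $\theta_*$, Eq. (15) gives

$$Z=2\omega(E_*)-\int_\Lambda\tau\ln\sin^2\theta_*\,dE=\frac2\pi\,\eta. \tag{19}$$

The Friedel sum rule therefore holds exactly for the phase of the relaxed CDW, although the gap has removed the Fermi surface.

The solution takes a closed form at weak coupling, $\kappa\to\infty$ at fixed $a^2=p/2\kappa$. Let $v=2a\sin k_F$ be the Fermi velocity, $2\Delta_0$ the gap, $\xi_0=v/\Delta_0$ the coherence length, and $\lambda=1/(\pi\kappa v)$ the coupling constant. Away from the gap, $\rho$ tends to the semicircle above. Equation (18) then reduces to the dispersion relation for the transmission phase of a rigid chain, and $\eta\to\arctan(U/v)$.

Near the gap, measure the energy from its centre as $\varepsilon=\pm\Delta_0\cosh\alpha$. Since $\int_0^\infty dt/(\cosh t+\cosh\alpha)=\alpha/\sinh\alpha$, Eq. (4) gives $\rho=|\alpha|/\pi^2$. The reflection and transmission amplitudes therefore obey

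$$\left|\frac rt\right|=\frac s{|\alpha|},\qquad s=\frac{U}{\lambda v}. \tag{20}$$

The strength of the impurity is measured by $s$, so strong scattering already begins at $U\sim\lambda v$. Equation (20) is the exact, energy-dependent form of the renormalization anticipated in Ref. [6].

We now take the continuum limit $\lambda\to0$ at fixed $s$, in which $\eta\simeq\lambda s$. The electrons obey the Dirac equation $(-iv\sigma_3\partial_x+\Delta(x)\sigma_1)\psi=\varepsilon\psi$. The order parameter $\Delta(x)$ is real because the spectral data are symmetric under $\varepsilon\to-\varepsilon$, which acts as $\Delta\to\Delta^*$.

To relate $\Delta$ to the displacements, take $\delta b_n=\beta\cos2k_Fn$ and $\delta a_n=\beta'\cos2k_F(n+\frac12)$. This gives $\Delta=\beta/2-\beta'$ and costs $\kappa(\beta^2/2+2\beta'^2)$ per site. At fixed $\Delta$ the cost is least for $\beta'=-\Delta/2$, so

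$$u_n\simeq\frac{\Delta(n)}{2v}\sin(2k_Fn-\eta\,\mathrm{sgn}\,n),\qquad A=\frac1{2\xi_0}. \tag{21}$$

The gap contains no level. Hence $t(\alpha)$ has no zeros or poles in the strip $0<\mathrm{Im}\,\alpha<\pi$, and it tends to $1$ at infinity. It is therefore fixed by its modulus on the two edges, which (20) supplies. The result is

$$t(\alpha)=\frac{P_0(\alpha)}{P_s(\alpha)},\qquad P_s(\alpha)=\frac{\Gamma\big(\frac12+\frac{s-i\alpha}{2\pi}\big)\,\Gamma\big(1+\frac{s+i\alpha}{2\pi}\big)}{\Gamma\big(\frac{s-i\alpha}{2\pi}\big)\,\Gamma\big(\frac12+\frac{s+i\alpha}{2\pi}\big)}. \tag{22}$$

Indeed, $P_s$ is regular and nonzero inside the strip, satisfies $P_s(i\pi-\alpha)=P_s(\alpha)$, and has modulus $\sqrt{s^2+\alpha^2}/2\pi$ for real $\alpha$. Mirror symmetry makes $r/t$ imaginary, and $r=-1$ at threshold, so $r=-ist/\alpha$.

Two properties of the crossover follow. The first is its total weight, $B=\int[\Delta(x)-\Delta_0]\,dx/v$. At mid-gap, $\alpha=i\pi/2$, the decaying solutions are constant spinors times $\exp(\mp\int\Delta\,dx/v)$. Their Wronskian is proportional to $1/t$, which gives $t(i\pi/2)=e^{-B}$. Thus

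$$B=2\ln\frac{\Gamma(\frac14)\,\Gamma(\frac34+\frac s{2\pi})}{\Gamma(\frac34)\,\Gamma(\frac14+\frac s{2\pi})}. \tag{23}$$

This increasing function is close to $s$ for $s\ll1$ and to $\ln s+0.33$ for $s\gg1$.

The second is the damping of the FO. The function $\Delta(x)$ is recovered from $r$ by the linear Marchenko equation [17]. At large $x$ its first iterate dominates, and the later ones are $O(e^{-4x/\xi_0})$. The first iterate is the inverse of the Born formula

$$r=-\frac{i}{v\tanh\alpha}\int(\Delta-\Delta_0)\,e^{-2i(x/\xi_0)\sinh\alpha}\,dx.$$

Inverting it and shifting the contour through the saddle point $\alpha=i\pi/2$, we find

$$\frac{\Delta(x)}{\Delta_0}-1\simeq\frac s\pi\int_{-\infty}^{\infty}t(\alpha)\frac{\sinh\alpha}{\alpha}\,e^{2i(x/\xi_0)\sinh\alpha}\,d\alpha\simeq\frac{2s\,e^{-B}}{\pi^{3/2}}\sqrt{\frac{\xi_0}{x}}\;e^{-2x/\xi_0}. \tag{24}$$

The damping length is $\xi_0/2$ for every $s$, and the prefactor falls as $x^{-1/2}$. This replaces, at large distance, the form $e^{-x/\xi}/x$ assumed in Ref. [3].

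We can now return to the diffraction. Put $q=2k_F+k$ and insert (17) in (1). At any coupling, the fundamental wave contributes the singular term

$$S_{\rm sing}=A\Big[\pi\cos\eta\;\delta(k)-\frac{\sin\eta}{k}\Big]. \tag{25}$$

The harmonics and the rigid shift are singular at other wave vectors, and the rest is analytic. The ratio of the odd wings of $I_a$ to its central weight thus measures $\tan\eta$, and with it the screening charge (19). The link between a phase jump and asymmetric wings is known [3,4]. Equation (18) supplies the value of the jump.

At weak coupling, Eq. (21) shows that the regular part of $S$ tends to $B/4$ for $|k|\xi_0\ll1$. In this range, for $k\ne0$,

$$S=\frac B4\Big(1-\frac{k_0}k\Big),\qquad I_d\propto\Big(1-\frac{k_0}k\Big)^2,\qquad k_0=\frac{2\sin\eta}{B\,\xi_0}. \tag{26}$$

This is a Fano profile, produced by interference between the phase jump of the CDW and the FO. Adding the two intensities would miss it. For a repulsive impurity the profile has a zero just above $2k_F$ and an enhanced tail below. For an attractive one the sides are exchanged.

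The profile can also be inverted. If $\xi_0$ is known, $\eta$ and $k_0$ give $B$, and Eq. (23) then gives $s$. The impurity potential $U/v\simeq\eta$ and the coupling $\lambda\simeq\eta/s$ are thus obtained separately.

The solution also covers temperatures above the Peierls transition $T_p$. There $\Lambda=[E_1,E_4]$ is a single band. With $w(E)=\sqrt{(E-E_1)(E_4-E)}$, the inversion of (3) reads

$$\rho(E)=\frac{w(E)}{2\pi^2}\int_\Lambda\frac{V'(E)-V'(y)}{E-y}\,\frac{dy}{w(y)}.$$

At weak coupling this gives $\pi^2\rho(\mu)=\lambda^{-1}-\ln(\text{const}/T)=\ln(T/T_p)$. Now $\Delta_0=0$, and the Dirac equation at $\varepsilon=0$ integrates to $|r/t|=\sinh B$. Equation (6) therefore yields

$$S(2k_F)=\frac14\,\mathrm{arcsinh}\frac{s}{\ln(T/T_p)}. \tag{27}$$

Linear response would give an amplitude proportional to $1/\ln(T/T_p)$. For a strong impurity, the exact amplitude varies only as the logarithm of this quantity.

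These results account for three observations on V-doped blue bronze [3], where the substituent repels electrons. The CDW has a hole maximum at the impurity, the satellite tail lies on the low-$q$ side, and the broad scattering survives far above $T_p$. With the value $\xi_0\simeq13$ Å quoted there, Eq. (24) gives a damping length of $6.5$ Å, against about $8$ Å estimated from the data.

This comparison is only qualitative. Our solution concerns one impurity in one band, with a static lattice and no Coulomb interaction. Applying it to a crystal assumes that impurities scatter independently, which requires a spacing $\ell\gg\xi_0$ and $|k|\ell\gg1$. The sample of Ref. [3] had $\ell\simeq2\xi_0$. A test of the zero in (26) needs a dilute crystal with $k_0\ell\gg1$.

In conclusion, the FOs and the pinned CDW around an impurity form a single distortion, given exactly by Eqs. (6)–(8). The pinning phase and phase shift, whose signs were inferred in Ref. [3], are calculated for every impurity strength. At weak coupling, the weight and range of the crossover are known in closed form, and the two x-ray asymmetries become a quantitative measure of the impurity potential.

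---

[1] J. Friedel, Nuovo Cimento Suppl. **7**, 287 (1958).

[2] G. Grüner, Rev. Mod. Phys. **60**, 1129 (1988).

[3] S. Rouzière, S. Ravy, J.-P. Pouget and S. Brazovskii, Phys. Rev. B **62**, R16231 (2000); cond-mat/0001189.

[4] S. Ravy *et al.*, Phys. Rev. B **74**, 174102 (2006).

[5] A. Rosso and T. Giamarchi, Phys. Rev. B **70**, 224204 (2004).

[6] I. Tüttő and A. Zawadowski, Phys. Rev. B **32**, 2449 (1985).

[7] R. F. Dashen, B. Hasslacher and A. Neveu, Phys. Rev. D **12**, 2443 (1975).

[8] R. Killip and B. Simon, Ann. Math. **158**, 253 (2003).

[9] F. Gamboa, J. Nagel and A. Rouault, arXiv:2004.13566. Their sum rules for half-line matrices also involve the equilibrium measure, and Eq. (5) is a two-sided analogue.

[10] F. Gesztesy and B. Simon, Acta Math. **176**, 49 (1996).

[11] S. A. Brazovskii, I. E. Dzyaloshinskii and I. M. Krichever, Sov. Phys. JETP **56**, 212 (1982). For a recent account see O. Cépas and P. Quémerais, SciPost Phys. **14**, 051 (2023).

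[12] E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields* (Springer, 1997), Chaps. I and IV.

[13] P. Deift, T. Kriecherbauer and K. T.-R. McLaughlin, J. Approx. Theory **95**, 388 (1998).

[14] G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (AMS, 2000).

[15] H. Widom, Adv. Math. **3**, 127 (1969), Theorem 12.3.

[16] X. Ding and T. Trogdon, arXiv:2112.12354.

[17] L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, 1987), Part I, finite-density case.
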